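\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\I}{\mathrm I}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\title{Sharp concentration of the Hessian in optimal transport between convex measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnote{2020 \emph{Mathematics Subject Classification}: 49Q22, 26D10, 60E15, 35J96.}
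\footnote{\emph{Key words and phrases}: Brenier map, convex measures, Poincar\'e type inequalities, reverse H\"older inequalities, Monge--Amp\`ere equation.}
\renewcommand{\thefootnote}{\arabic{footnote}}
\setcounter{footnote}{0}

\begin{abstract}
We prove a dimension-free Poincar\'e type inequality for the law of the Hessian of the Brenier potential between an $s$-concave and a $t$-concave probability measure on $\R^n$. No smoothness or moment assumption is needed. As a consequence, the logarithm of each eigenvalue of the Hessian has standard deviation at most $2-s-t$, and the moments of the eigenvalue of order $-1/(1-s)<p<1/(1-t)$ are controlled by its geometric mean. The constant in the Poincar\'e type inequality and both ends of this range are optimal in every dimension. This extends a theorem of Klartag and Kolesnikov from log-concave to heavy-tailed convex measures, and improves it for convex bodies.
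\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be absolutely continuous probability measures on $\R^n$. By the theorem of Brenier and McCann \cite{Brenier,McCann95}, there is a convex function $\Phi$ whose gradient pushes $\mu$ forward to $\nu$. Its Hessian, taken in the sense of Alexandrov, belongs $\mu$-almost everywhere to the cone $\cP_n$ of positive definite symmetric matrices. Throughout the paper $X$ is a random vector with law $\mu$, and
\[
H=D^2\Phi(X).
\]
We want to know how much the random matrix $H$ can fluctuate when $\mu$ and $\nu$ are convex measures in the sense of Borell \cite{Borell}.

Let $-\infty<s\leq 1/n$. An absolutely continuous probability measure is \emph{$s$-concave} if its density $\rho$ is positive on an open convex set, vanishes elsewhere, and has the following property on that set: $\rho^{s/(1-ns)}$ is convex if $s<0$, $\log\rho$ is concave if $s=0$, $\rho^{s/(1-ns)}$ is concave if $0<s<1/n$, and $\rho$ is constant if $s=1/n$. These classes grow as $s$ decreases. The smallest one consists of the uniform measures on convex bodies. For $s<0$ they contain measures with polynomial tails. For example, the Cauchy measure with density proportional to $(1+|x|^2)^{-\beta}$, $\beta>n/2$, is $s$-concave with $s=-1/(2\beta-n)$.

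We equip the symmetric matrices with the scalar product $\la M,Z\ra=\tr(MZ)$ and the Hilbert--Schmidt norm $\|\cdot\|$. For $F\in C^1(\cP_n)$ and a symmetric matrix $M$, we put
\[
\cD F(A)=A^{1/2}\,\na F(A)\,A^{1/2},\qquad q_s(M)=\|M\|^2-s\,(\tr M)^2 .
\]
The form $q_s$ is nonnegative because $s\leq 1/n$. The number $\|\cD F\|$ is the length of the gradient of $F$ for the standard invariant Riemannian metric on $\cP_n$. The variance of a real random variable $\xi$ is understood as $\frac12\E(\xi-\tilde\xi)^2\in[0,\infty]$, where $\tilde \xi$ is an independent copy. Our first result reads as follows.

\begin{theorem}\label{thm:matrix}
Let $s,t\in(-\infty,1/n]$. Assume that $\mu$ is $s$-concave and that $\nu$ is $t$-concave. Then for every $F\in C^1(\cP_n)$,
\begin{equation}\label{eq:main}
\sqrt{\Var\big(F(H)+(t-s)\tr\cD F(H)\big)}\leq \sqrt{(1-s)\,\E\, q_s(\cD F(H))}+\sqrt{(1-t)\,\E\, q_t(\cD F(H))}.
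\end{equation}
\end{theorem}

When the two parameters agree, this is a Poincar\'e inequality on $\cP_n$.

\begin{corollary}\label{cor:poincare}
If $\mu$ and $\nu$ are both $s$-concave, then for every $F\in C^1(\cP_n)$,
\begin{equation}\label{eq:poincare}
\Var F(H)\leq 4(1-s)\,\E\Big[\|\cD F(H)\|^2-s\big(\tr \cD F(H)\big)^2\Big].
\end{equation}
\end{corollary}

We first compare these statements with earlier work. Kolesnikov \cite{Kolesnikov} studied the weighted Riemannian manifold with metric $D^2\Phi$ and measure $\mu$. He showed that its Bakry--\'Emery tensor is nonnegative when $\mu$ and $\nu$ are log-concave, and that it satisfies $CD(0,2n)$ if in addition $\nu$ is uniform. Building on this and on \cite{Klartag}, Klartag and Kolesnikov \cite{KK} proved that
\begin{equation}\label{eq:KK}
\Var F(H)\leq 4\,\E\|\cD F(H)\|^2
\end{equation}
for log-concave $\mu$ and $\nu$, under the assumption that $\Phi$ is $C^2$ in the interior of the support of $\mu$. They deduced that the eigenvalues $\lambda_1\leq\dots\leq\lambda_n$ of $H$ satisfy $\Var(\log\lambda_i)\leq4$, whatever the measures and the dimension.

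Their theorem leaves two questions unanswered. The first is whether such concentration survives when the tails are heavy. The inequality \eqref{eq:KK} itself does not survive: we show at the end of Section~\ref{sec:matrix} that for $s<0$ it fails with every constant independent of $n$. The second question is which moments of $\lambda_i$ are controlled. The constant $4$ gives the moments of order $|p|<1$ only. It therefore gives no information on $\int\|D^2\Phi\|\,d\mu$, even for two convex bodies, although the orders $p\geq1$ are the ones needed for Sobolev estimates and for the applications discussed in \cite{Kolesnikov}.

Corollary \ref{cor:poincare} answers the first question, and our second result answers the other one. We call $Q:\cP_n\to(0,\infty)$ a \emph{matrix mean} if $Q(A)\leq Q(B)$ whenever $A\leq B$, and $Q(rA)=rQ(A)$ for all $r>0$. Examples are each ordered eigenvalue, $\la Av,v\ra$ for a fixed $v\neq0$, the trace, and $(\det A)^{1/n}$.

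\begin{theorem}\label{thm:moments}
Let $\mu,\nu,s,t$ be as in Theorem \ref{thm:matrix}, let $Q$ be a matrix mean, and put $\xi=\log Q(H)$.
\begin{itemize}
\item[(i)] For every $f\in C^1(\R)$,
\begin{equation}\label{eq:scalar}
\Var\big(f(\xi)+(t-s)f'(\xi)\big)\leq (2-s-t)^2\,\E f'(\xi)^2 .
\end{equation}
In particular, $\Var\xi\leq(2-s-t)^2$.
\item[(ii)] If $-\frac1{1-s}<p<\frac1{1-t}$, then
\begin{equation}\label{eq:moments}
\E\, Q(H)^p\leq C(s,t,p)\,\exp\big(p\,\E\log Q(H)\big),
\end{equation}
where $C(s,t,p)<\infty$ does not depend on $n$, $\mu$, $\nu$ or $Q$. One can take
\[
C(s,s,p)=\frac{1+(1-s)|p|}{1-(1-s)|p|}.
\]
\item[(iii)] Fix $n$, $s$ and $t$ with $s,t<1$, which is automatic if $n\geq2$. No bound of the form \eqref{eq:moments} holds for the largest eigenvalue when $p\geq\frac1{1-t}$, or for the smallest eigenvalue when $p\leq-\frac1{1-s}$. Neither \eqref{eq:main} nor \eqref{eq:scalar} remains true if its right-hand side is multiplied by a constant smaller than $1$.
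\end{itemize}
\end{theorem}

Thus the positive moments which are controlled depend only on the concavity of the target, and the negative ones only on the concavity of the source. As soon as $t>0$, the admissible range goes beyond $p=1$.

\begin{corollary}\label{cor:sobolev}
Let $n\geq2$.
\begin{itemize}
\item[(i)] If $\nu$ is $t$-concave and $\mu$ is $s$-concave for some $s>-\infty$, then $\|D^2\Phi\|\in L^p(\mu)$ for all $0<p<1/(1-t)$.
\item[(ii)] If $\mu$ and $\nu$ are uniform on convex bodies $K$ and $L$, then
\[
\Var(\log\lambda_i)\leq 4\Big(1-\frac1n\Big)^2,\qquad \E\lambda_i\leq(2n-1)\exp(\E\log\lambda_i),\qquad i=1,\dots,n.
\]
If moreover $K$ contains a ball of radius $r$ and $L$ lies in a ball of radius $R$, then
\[
\E\lambda_n^p\leq\frac{n+(n-1)p}{n-(n-1)p}\Big(\frac{nR}{r}\Big)^p,\qquad 0<p<\frac n{n-1}.
\]
\end{itemize}
\end{corollary}

For a fixed pair of convex bodies, global $W^{2,p}$ estimates for all $p<\infty$ are due to Savin and Yu \cite{SY} in the plane and to Collins and Tong \cite{CT} in all dimensions; see also \cite{Global} for recent global Hessian estimates and \cite{JS} for degenerate densities. The constants in \cite{SY,CT} depend on the bodies. Theorem \ref{thm:moments} shows that $n/(n-1)$ is the exact threshold for a reverse H\"older inequality which is uniform over all pairs of convex bodies.

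One constant is left undetermined. Although \eqref{eq:scalar} is optimal, we do not know the best bound for $\Var\xi$. In dimension one, let $\mu$ have density $G^{1-s}$ and let $\nu$ have density $(1-\widetilde G)^{1-s}$, where $G$ and $\widetilde G$ are their distribution functions. Both measures are $s$-concave, and $\log H$ is $1-s$ times a standard logistic variable. For $s=t$, the best bound valid in all dimensions therefore lies between $\frac{\pi^2}3(1-s)^2$ and $4(1-s)^2$.

Let us describe the proof. The $L^2$ method for convex measures \cite{Nguyen,KM} rests on the integrated Bochner inequality
\begin{equation}\label{eq:bochner}
\int\Big(\|D^2u\|^2+\frac{s}{1-ns}(\Delta u-\mathcal Lu)^2\Big)d\mu\leq\int(\mathcal Lu)^2\,d\mu,\qquad \mathcal L=\Delta+\la\na\log\rho,\na\,\cdot\,\ra .
\end{equation}
The graph of $\na\Phi$ carries two flat structures, one from the source and one from the target. The Riemannian Hessian of a function on it is the average of the two flat Hessians \cite{Kolesnikov}, while their difference is a derivative of $D^2\Phi$. Our plan is to use an inequality like \eqref{eq:bochner} in each of the two structures, and then to subtract. To avoid all questions of regularity, we carry this out with finite differences. The substitute for \eqref{eq:bochner} is McCann's displacement interpolation \cite{McCann97}, with the remainder term kept. Linearizing such inequalities in order to bound variances is a known device, see Bobkov and Ledoux \cite{BL09}, Cordero-Erausquin \cite{Cordero} and Thomas \cite{Thomas}. The new point is to apply the interpolation twice, with the same auxiliary potential, so as to compare the values of $D^2\Phi$ at two different points.

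Section \ref{sec:matrix} contains the proof of Theorem \ref{thm:matrix} and a discussion of some special cases. In Section \ref{sec:moments} we prove Theorem \ref{thm:moments} and deduce Corollary \ref{cor:sobolev}.

\section{Proof of Theorem \ref{thm:matrix}}\label{sec:matrix}

We use three standard facts from \cite{McCann95} and \cite[Section 4 and Appendix]{McCann97}. They require no moment assumption. Hessians are always taken in the sense of Alexandrov, and $A^*$ is the Legendre transform of $A$.
\begin{itemize}
\item[(F1)] Given absolutely continuous probability measures $\eta$ and $\sigma$, there is a convex function $A$ such that $\na A$ pushes $\eta$ to $\sigma$. For any such $A$, the map $\na A^*$ pushes $\sigma$ to $\eta$, and $\na A^*(\na A(z))=z$ for $\eta$-a.e.\ $z$.
\item[(F2)] For $\eta$-a.e.\ $z$ we have $D^2A(z)\in\cP_n$ and $D^2A^*(\na A(z))=(D^2A(z))^{-1}$, and the densities satisfy $\rho_\eta(z)=\rho_\sigma(\na A(z))\det D^2A(z)$.
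\item[(F3)] If $C$ is convex on an open convex set $O$ and $\rho\geq0$ is a Borel function, then $\int_O\rho(\na C)\det D^2C\,dz\leq\int_{\R^n}\rho\,dx$.
\end{itemize}

Until the last step of the proof we assume that $s,t\in(-\infty,1/n)\setminus\{0\}$. Put $m=1/s-n$, so that either $m>0$ or $m<-n$. In both cases, an $s$-concave density satisfies
\begin{equation}\label{eq:midpoint}
\rho\Big(\frac{x+y}2\Big)\geq\Big(\frac{\rho(x)^{1/m}+\rho(y)^{1/m}}2\Big)^m\qquad\text{whenever }\rho(x)\rho(y)>0 .
\end{equation}
The quadratic form
\[
q_s^*(Z)=\|Z\|^2+\frac1m(\tr Z)^2
\]
is positive definite. Splitting matrices into their scalar and trace-free parts shows that it is dual to $q_s$, so that
\begin{equation}\label{eq:CS}
\la M,Z\ra^2\leq q_s(M)\,q_s^*(Z).
\end{equation}
Let $k(x)=\log\cosh(x/2)$. For a symmetric matrix $S$ with eigenvalues $a_1,\dots,a_n$ and for $j\in\R$, define
\[
\psi_s(S,j)=\sum_{i=1}^nk(a_i)+m\,k\Big(\frac{j-\tr S}{m}\Big).
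\]
The following lemma is our finite difference version of \eqref{eq:bochner}.

\begin{lemma}\label{lem:interp}
Let $\eta$ be a probability measure whose density is positive on an open convex set $O$ and vanishes elsewhere. Let $\sigma$ be $s$-concave, and let $w>0$ be a probability density with respect to $\sigma$. Let $A$ and $B$ be convex functions such that $\na A$ pushes $\eta$ to $\sigma$ and $\na B$ pushes $\eta$ to $w\sigma$. Put $j=-\log w(\na B)$, and let $S$ be a symmetric matrix field such that $e^S$ has the same eigenvalues as $(D^2A)^{-1}D^2B$. Then
\[
\int\exp\Big(\frac j2+\psi_s(S,j)\Big)d\eta\leq1 .
\]
\end{lemma}

\begin{proof}
Let $\rho$ be the density of $\sigma$. By (F2), almost everywhere in $O$,
\[
\rho_\eta=\rho(\na A)\det D^2A=e^{-j}\rho(\na B)\det D^2B .
\]
Hence $\rho(\na B)=e^{j-\tr S}\rho(\na A)$. The function $C=(A+B)/2$ is finite and convex on $O$, and
\[
\det D^2C=\det D^2A\,\prod_{i=1}^n\frac{1+e^{a_i}}2=\det D^2A\;e^{\frac12\tr S}\prod_{i=1}^n\cosh\frac{a_i}2 .
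\]
By \eqref{eq:midpoint},
\[
\rho(\na C)\geq\rho(\na A)\;e^{\frac12(j-\tr S)}\Big(\cosh\frac{j-\tr S}{2m}\Big)^m .
\]
The product of these two relations is $\rho(\na C)\det D^2C\geq\rho_\eta\exp(j/2+\psi_s(S,j))$. We integrate over $O$ and use (F3).
\end{proof}

If $s<0$, the last term of $\psi_s$ is negative. The next lemma shows that $\psi_s$ still controls $S$.

\begin{lemma}\label{lem:psi}
There are constants $c_0,C_0>0$, depending only on $n$ and $s$, such that
\begin{equation}\label{eq:coercive}
\psi_s(S,j)+C_0j^2\geq c_0\min\{\|S\|^2,1\}\qquad\text{whenever }|sj|\leq1 .
\end{equation}
Moreover,
\begin{equation}\label{eq:expansion}
8\psi_s(S,j)=q_s^*(S-sj\I)+sj^2+O(\|S\|^4+j^4).
\end{equation}
\end{lemma}

\begin{proof}
We have $k(x)=x^2/8+O(x^4)$. Since $ms=1-ns$, expanding the squares gives
\[
\|S\|^2+\frac1m(j-\tr S)^2=q_s^*(S-sj\I)+sj^2 .
\]
This proves \eqref{eq:expansion}. If $m>0$, then \eqref{eq:coercive} follows from $\psi_s\geq\sum_i k(a_i)$.

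Suppose that $s<0$. Put $r=-1/s$, $b=sj$ and $\omega=\min\{1,r\}$. Then $-m=n+r$, and $(j-\tr S)/m$ is the barycenter of the measure $\delta_{a_1}+\dots+\delta_{a_n}+r\delta_b$, which has mass $n+r$. Fix $i$. Replacing $\omega(\delta_{a_i}+\delta_b)$ by $2\omega\delta_{(a_i+b)/2}$ leaves a positive measure with the same mass and barycenter. Jensen's inequality for this measure and the convex function $k$ yields
\[
\psi_s(S,j)+rk(b)\geq\omega\Big[k(a_i)+k(b)-2k\Big(\frac{a_i+b}2\Big)\Big].
\]
By convexity, the bracket increases as $a_i$ moves away from $b$. Since $|b|\leq1$ and $k''$ has a positive lower bound on $[-2,2]$, the bracket is at least $c\min\{(a_i-b)^2,1\}$ for an absolute constant $c>0$. Finally, $k(b)\leq b^2/8$ and $\min\{a_i^2,1\}\leq2\min\{(a_i-b)^2,1\}+2b^2$. Averaging over $i$ gives \eqref{eq:coercive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
We first take $F\in C_c^\infty(\cP_n)$. Let $h$ be a bounded Borel function with $\int h\,d\mu=0$, and put $v=\int h^2d\mu$. Below, $\ep>0$ tends to $0$. The implicit constants may depend on $n,s,t,F,h$, but not on $\ep$.

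\medskip\noindent\emph{Step 1: a coupling.} Let $\mu_\ep=(1+\ep h)\mu$, and let $U$ be a convex function whose gradient pushes $\mu_\ep$ to $\nu$. Take a random vector $Y$ with law $\nu$ and set
\[
X=\na\Phi^*(Y),\qquad X'=\na U^*(Y).
\]
Then $X$ has law $\mu$ and $X'$ has law $\mu_\ep$. The measures $\mu$ and $\mu_\ep$ have the same null sets, so the matrices
\[
H=D^2\Phi(X),\qquad H'=D^2\Phi(X'),\qquad M=D^2U(X')
\]
lie in $\cP_n$ almost surely. Define symmetric matrices $S$ and $S'$ by
\begin{equation}\label{eq:SS}
M=H^{1/2}e^{-S}H^{1/2},\qquad H'=H^{1/2}e^{-S/2}\,e^{S'}\,e^{-S/2}H^{1/2}.
\end{equation}
Then $e^S$ is similar to $HM^{-1}$. With $g=H^{1/2}e^{-S/2}$ we have $M=gg^T$ and $H'=ge^{S'}g^T$, so $e^{S'}$ is similar to $M^{-1}H'$. Finally, put
\[
j=-\log(1+\ep h(X')).
\]

We apply Lemma \ref{lem:interp} twice. First take $\eta=\nu$, $\sigma=\mu$, $A=\Phi^*$, $B=U^*$ and $w=1+\ep h$. By (F2), $(D^2A)^{-1}D^2B=HM^{-1}$ at the point $Y$. Next take $\eta=\mu_\ep$, $\sigma=\nu$, $A=U$ and $B=\Phi$, with $t$ in place of $s$. By (F1), $\na\Phi$ pushes $\mu_\ep$ to $w\nu$ with $w=1+\ep\, h\circ\na\Phi^*$. At the point $X'$ we have $w(\na B)=1+\ep h(X')$ and $(D^2A)^{-1}D^2B=M^{-1}H'$. Thus the same variable $j$ occurs both times, and
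\begin{equation}\label{eq:twice}
\E\exp\Big(\frac j2+\psi_s(S,j)\Big)\leq1,\qquad \E\exp\Big(\frac j2+\psi_t(S',j)\Big)\leq1 .
\end{equation}

\medskip\noindent\emph{Step 2: second order estimates.} We have $|j|=O(\ep)$ uniformly, and
\[
\E j^2=v\ep^2+O(\ep^3),\qquad \E e^{j/2}=\int\sqrt{1+\ep h}\,d\mu=1-\frac{v\ep^2}8+O(\ep^3).
\]
Let $R=\psi_s(S,j)+C_0j^2$, which is nonnegative by \eqref{eq:coercive}. From \eqref{eq:twice} and $e^x\geq1+x$ we get
\[
\E\big[e^{j/2}R\big]\leq1-\E e^{j/2}+C_0\E\big[e^{j/2}j^2\big].
\]
Since $e^{j/2}=1+O(\ep)$, it follows that
\begin{equation}\label{eq:R}
\E R\leq\Big(\frac18+C_0\Big)v\ep^2+O(\ep^3).
\end{equation}
The same argument applies to $S'$. By \eqref{eq:coercive},
\begin{equation}\label{eq:small}
\E\min\{\|S\|^2,1\}+\E\min\{\|S'\|^2,1\}=O(\ep^2).
\end{equation}
Let $G$ be the event that $\|S\|\leq\ep^{1/4}$ and $\|S'\|\leq\ep^{1/4}$. By \eqref{eq:small}, $\PP(G^c)=O(\ep^{3/2})$ and $\E[\|S\|^4;G]=O(\ep^{5/2})$. In particular, $\E[j^2;G]=v\ep^2+o(\ep^2)$. Put
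\[
Z=S-sj\I,\qquad Z'=S'-tj\I .
\]
The expansion \eqref{eq:expansion} gives
\[
8\,\E[R;G]=\E[q_s^*(Z);G]+(s+8C_0)v\ep^2+o(\ep^2).
\]
As $R\geq0$, we may compare this with \eqref{eq:R}. Arguing in the same way for $Z'$, we obtain
\begin{equation}\label{eq:ZZ}
\E[q_s^*(Z);G]\leq(1-s)v\ep^2+o(\ep^2),\qquad \E[q_t^*(Z');G]\leq(1-t)v\ep^2+o(\ep^2).
\end{equation}

\medskip\noindent\emph{Step 3: linearization.} Since $F$ is smooth with compact support in $\cP_n$,
\[
F\big(A^{1/2}(\I+W)A^{1/2}\big)=F(A)+\la\cD F(A),W\ra+O(\|W\|^2)
\]
uniformly over $A\in\cP_n$ and symmetric $W$ with $\|W\|\leq1/2$. On $G$, by \eqref{eq:SS}, we have $H'=H^{1/2}(\I+W)H^{1/2}$ with $W=S'-S+O(\|S\|^2+\|S'\|^2)$. Using \eqref{eq:small} on $G$ and the boundedness of $F$ on $G^c$, we find
\begin{equation}\label{eq:taylor}
\ep\int h\,F(D^2\Phi)\,d\mu=\E\big[F(H')-F(H)\big]=\E\big[\la\cD F(H),S'-S\ra;G\big]+O(\ep^{3/2}).
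\end{equation}
Now $S'-S=Z'-Z+(t-s)j\I$. The function $J=\tr\cD F$ also belongs to $C_c^\infty(\cP_n)$, so the same expansion shows that $\E|J(H')-J(H)|\to0$. Since $j=-\ep h(X')+O(\ep^2)$,
\[
\E[jJ(H);G]=-\ep\,\E[h(X')J(H')]+o(\ep)=-\ep\int h\,J(D^2\Phi)\,d\mu+o(\ep).
\]
Therefore \eqref{eq:taylor} becomes
\[
\ep\int h\,\big(F+(t-s)J\big)(D^2\Phi)\,d\mu=\E\big[\la\cD F(H),Z'\ra;G\big]-\E\big[\la\cD F(H),Z\ra;G\big]+o(\ep).
\]
We bound the two terms on the right by \eqref{eq:CS}, the Cauchy--Schwarz inequality and \eqref{eq:ZZ}. Dividing by $\ep$ and passing to the limit gives
\[
\int h\,\big(F+(t-s)J\big)(D^2\Phi)\,d\mu\leq\sqrt v\,\Big(\sqrt{(1-s)\E\, q_s(\cD F(H))}+\sqrt{(1-t)\E\, q_t(\cD F(H))}\Big).
\]
Choosing for $h$ the function $(F+(t-s)J)(D^2\Phi)$ minus its mean, we get \eqref{eq:main}.

\medskip\noindent\emph{Step 4: the general case.} For $F\in C_c^\infty(\cP_n)$ both sides of \eqref{eq:main} are continuous in $(s,t)$. An $s$-concave measure is $s'$-concave for all $s'<s$, so the excluded values $0$ and $1/n$ follow by a limit from below. By mollification, \eqref{eq:main} then holds for $F\in C_c^1(\cP_n)$.

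The function $d(A)=\log(\tr A+\tr A^{-1})$ has compact sublevel sets in $\cP_n$, and $\|\cD d\|\leq1$. Take $\chi\in C_c^\infty(\R)$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$. If $F\in C^1(\cP_n)$ is bounded, we apply \eqref{eq:main} to $F_\ell=\chi(d/\ell)F$, for which $\cD F_\ell=\chi(d/\ell)\cD F+O(1/\ell)$ uniformly. As $\ell\to\infty$, we use Fatou's lemma on the left-hand side and the triangle inequality for the seminorms $\sqrt{q_s}$ and $\sqrt{q_t}$ on the right-hand side. For unbounded $F$, we apply the result to $\theta_\ell\circ F$, where $\theta_\ell(x)=\int_0^x\chi(y/\ell)\,dy$, and use Fatou's lemma once more.
\end{proof}

We close this section with some special cases. Taking $s=t$ gives Corollary \ref{cor:poincare}, and $s=t=0$ gives the inequality \eqref{eq:KK} of Klartag and Kolesnikov, now without any assumption on the smoothness of $\Phi$.

Next, let $\mu$ be uniform on a cube, so that $s=1/n$, and let $F=\log\det$, so that $\cD F=\I$ and $q_s(\I)=0$. By (F2), $F(H)+\log\rho_\nu(\na\Phi(X))$ is constant. Hence \eqref{eq:main} reads
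\[
\Var_\nu(\log\rho_\nu)\leq n(1-t)(1-nt).
\]
For $t=0$ this is the known sharp bound $n$ for the varentropy of a log-concave measure (see \cite{Nguyen,FMW}).

The same choice of $\mu$ and $F$ shows that the trace term is needed for heavy tails. Let $t=-1/r<0$, and let $Y$ have density $\rho_\nu$ proportional to $(1+|y|)^{-n-r}$. Then $1/(1+|Y|)$ has the beta distribution with parameters $r$ and $n$, and so
\[
\Var F(H)=(n+r)^2\sum_{i=0}^{n-1}\frac1{(r+i)^2}\geq\frac{n^2}{r^2},\qquad\text{while}\qquad\E\|\cD F(H)\|^2=n .
\]
Thus \eqref{eq:KK} cannot hold for $t$-concave measures with a constant depending on $t$ alone.

\section{Proof of Theorem \ref{thm:moments}}\label{sec:moments}

The passage from a Poincar\'e inequality to exponential integrability is classical, see \cite{AS,BL97}. We need a version which includes a first order term, because this term is what distinguishes the two tails.

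\begin{lemma}\label{lem:exp}
Let $c\geq0$ and $d\in\R$, and let $\xi$ be a real random variable such that
\begin{equation}\label{eq:abstract}
\Var\big(f(\xi)+df'(\xi)\big)\leq c^2\,\E f'(\xi)^2\qquad\text{for all }f\in C^1(\R).
\end{equation}
Then $\Var\xi\leq c^2$, and for every $p$ with $c|p|<2+dp$,
\begin{equation}\label{eq:product}
\E e^{p(\xi-\E\xi)}\leq\prod_{i=0}^\infty\big(1-\kappa(2^{-i}p)^2\big)^{-2^i}<\infty,\qquad\text{where }\kappa(p)=\frac{c|p|}{2+dp}.
\end{equation}
\end{lemma}

\begin{proof}
The variance bound is the case $f(x)=x$, and we may assume that $\E\xi=0$. The set of $p$ with $c|p|<2+dp$ is an open interval containing $0$. Fix $p$ in this interval. There is $c_1>0$ such that $(1+dx/2)^2-c^2x^2/4\geq c_1$ for all $x$ between $0$ and $p$.

We first show that $u(p)=\E e^{p\xi}$ is finite. Let $\theta_\ell$ be the truncation from Step 4 above, and let $f=\exp(p\theta_\ell/2)$. Then $f'=xf/2$, where $x=p\theta_\ell'$ lies between $0$ and $p$. So \eqref{eq:abstract} gives
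\[
c_1\E f(\xi)^2\leq\E\big[(f(\xi)+df'(\xi))^2-c^2f'(\xi)^2\big]\leq c_2\big(\E f(\xi)\big)^2,\qquad c_2=(1+|dp|/2)^2 .
\]
Choose $a$ with $\PP(|\xi|>a)\leq c_1/(4c_2)$. By the Cauchy--Schwarz inequality,
\[
\E f(\xi)\leq e^{|p|a/2}+\big(\E f(\xi)^2\;\PP(|\xi|>a)\big)^{1/2}\leq e^{|p|a/2}+\tfrac12\E f(\xi).
\]
Thus $\E f(\xi)^2$ is bounded independently of $\ell$, and $u(p)<\infty$ by Fatou's lemma.

We can now take $f(x)=e^{px/2}$ in \eqref{eq:abstract}. This gives $u(p)-u(p/2)^2\leq\kappa(p)^2u(p)$, that is,
\[
u(p)\leq\big(1-\kappa(p)^2\big)^{-1}u(p/2)^2 .
\]
Since $u(x)=1+O(x^2)$ and $\kappa(x)=O(|x|)$ as $x\to0$, iterating this inequality proves \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
(i) A matrix mean is continuous but need not be differentiable, so we regularize $F=\log Q$. Let $dg$ be a Haar measure on $GL_n(\R)$, and let $\zeta_\delta$ be smooth probability densities whose compact supports shrink to the identity. Put
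\[
F_\delta(A)=\int F(g^TAg)\,\zeta_\delta(g)\,dg=\int F(g^Tg)\,\zeta_\delta(A^{-1/2}g)\,dg .
\]
The second formula shows that $F_\delta$ is smooth. The first shows that $F_\delta\to F$ pointwise, that $F_\delta$ is nondecreasing, and that $F_\delta(rA)=F_\delta(A)+\log r$. Hence $\cD F_\delta$ is positive semidefinite with trace $1$. In particular $\|\cD F_\delta\|\leq1$, so that
\[
q_s(\cD F_\delta)\leq1-s,\qquad q_t(\cD F_\delta)\leq1-t .
\]
Theorem \ref{thm:matrix} applied to $f\circ F_\delta$ now gives \eqref{eq:scalar} with $F_\delta(H)$ in place of $\xi$. If $f'$ has compact support, we let $\delta\to0$ by dominated convergence. For general $f$, we apply the result to the function $f(0)+\int_0^x\chi(y/\ell)f'(y)\,dy$ and let $\ell\to\infty$ by Fatou's lemma.

\medskip\noindent
(ii) We apply Lemma \ref{lem:exp} with $c=2-s-t$ and $d=t-s$. For $p>0$, the condition $c|p|<2+dp$ means that $(1-t)p<1$. For $p<0$, it means that $(1-s)|p|<1$. This proves \eqref{eq:moments}, with $C(s,t,p)$ equal to the product in \eqref{eq:product}. If $s=t$, put $x=(1-s)|p|<1$. As in \cite{BL97}, the logarithm of the product is
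\[
\sum_{l=1}^\infty\frac{x^{2l}}{l(1-2^{1-2l})}\leq\sum_{l=1}^\infty\frac{2x^{2l-1}}{2l-1}=\log\frac{1+x}{1-x},
\]
where the termwise comparison uses $4l\leq4^l$.

\medskip\noindent
(iii) Let $p\geq1/(1-t)$. We show that the ratio
\begin{equation}\label{eq:ratio}
\E\lambda_n^p\,\big/\exp(p\,\E\log\lambda_n)
\end{equation}
is unbounded when $\nu$ is $t$-concave and $\mu$ is uniform on a convex body. Such a $\mu$ is $s$-concave for every $s\leq 1/n$. By (i), $\E\log\lambda_n$ is always finite.

\emph{The case $t\leq0$.} Let $\mu$ be uniform on the unit ball. Let $\nu$ have density proportional to $(1+|y|)^{1/t-n}$ if $t<0$, and to $e^{-|y|}$ if $t=0$. The density $\gamma$ and the tail function $\Gamma$ of $|y|$ under $\nu$ satisfy $\gamma\asymp\Gamma^{1-t}$ at infinity. We have $\na\Phi(x)=\tau(|x|)x/|x|$ with $\Gamma(\tau(r))=1-r^n$. Therefore
\[
\tau'(r)=\frac{nr^{n-1}}{\gamma(\tau(r))}\asymp(1-r)^{-(1-t)}\qquad\text{as }r\uparrow1 .
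\]
Since $\tau'(|x|)$ is an eigenvalue of $D^2\Phi(x)$, we get $\E\lambda_n^p=\infty$.

\emph{The case $t>0$.} Put $N=1/t$, so that $N\geq n$, $N>1$ and $p\geq N/(N-1)>1$. We use thin domains, on which the Brenier map is almost triangular, as in \cite{CGS}. Fix $\vartheta\in(0,1)$ and $\delta>0$. Let $\mu$ be uniform on $(0,1)\times(-\delta,\delta)^{n-1}$, and let $\nu$ have density proportional to $y_1^{N-n}$ on the truncated cone
\[
\{y:\ \vartheta<y_1<1,\ |y_i|<\delta y_1\text{ for }i\geq2\}.
\]
Then $\nu$ is $t$-concave. Both densities are smooth and bounded away from $0$ and $\infty$ on bounded convex domains, so $\Phi$ is $C^2$ in the open box by Caffarelli's regularity theory \cite{Caf90,Caf92}. Integration along the coordinate lines gives $\E H_{ii}\leq1$ for each $i$. Hence
\begin{equation}\label{eq:denominator}
\exp(\E\log\lambda_n)\leq\E\tr H\leq n .
\end{equation}

Let $\pi_\delta$ be the law of $(X_1,\partial_1\Phi(X))$. Its marginals do not depend on $\delta$: the first is uniform on $(0,1)$, and the second has density proportional to $y^{N-1}$ on $(\vartheta,1)$. Since $\na\Phi$ is monotone, any two points of the support of $\pi_\delta$ satisfy $(x-\tilde x)(y-\tilde y)\geq-4(n-1)\delta^2$. Every weak limit point of $\pi_\delta$ as $\delta\to0$ thus has monotone support. So $\pi_\delta$ converges to the law of $(X_1,\tau_\vartheta(X_1))$, where
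\[
\tau_\vartheta(x)=\big(\vartheta^N+(1-\vartheta^N)x\big)^{1/N}.
\]
For $\zeta\in C_c^\infty(0,1)$, two integrations by parts give
\[
\E\big[H_{11}\zeta(X_1)\big]=-\E\big[\partial_1\Phi(X)\zeta'(X_1)\big]\longrightarrow-\int_0^1\tau_\vartheta\,\zeta'\,dx=\int_0^1\tau_\vartheta'\,\zeta\,dx .
\]
By H\"older's inequality, duality and $0\leq H_{11}\leq\lambda_n$, it follows that
\[
\liminf_{\delta\to0}\E\lambda_n^p\geq\int_0^1(\tau_\vartheta')^p\,dx .
\]
As $\vartheta\to0$, we have $\tau_\vartheta'(x)\to x^{1/N-1}/N$. Since $p(1-1/N)\geq1$, the last integral tends to infinity by Fatou's lemma. Together with \eqref{eq:denominator}, this shows that \eqref{eq:ratio} is unbounded.

Exchanging $\mu$ and $\nu$ replaces the law of $H$ by that of $H^{-1}$, by (F1) and (F2). This gives the assertion about the smallest eigenvalue and $p\leq-1/(1-s)$.

Finally, suppose that \eqref{eq:scalar} held for the largest eigenvalue and all admissible pairs, with a constant $c<2-s-t$ in place of $2-s-t$. For $p=1/(1-t)$ we would have $cp<(2-s-t)p=2+(t-s)p$. Lemma \ref{lem:exp} would then bound \eqref{eq:ratio} uniformly, which is impossible. By the proof of (i), any improvement of \eqref{eq:main} by a constant factor would improve \eqref{eq:scalar}. So \eqref{eq:main} is optimal as well.
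\end{proof}

It remains to deduce Corollary \ref{cor:sobolev}. Its first part is Theorem \ref{thm:moments}(ii) for the largest eigenvalue. For the second part we take $s=t=1/n$. The variance bound is Theorem \ref{thm:moments}(i), and
\[
C\Big(\frac1n,\frac1n,p\Big)=\frac{n+(n-1)p}{n-(n-1)p},\qquad 0<p<\frac n{n-1},
\]
which equals $2n-1$ at $p=1$. After a translation of $L$, we have $|\na\Phi|\leq R$ in $K$. The trace of the Alexandrov Hessian is at most the distributional Laplacian, so the divergence theorem gives
\[
\exp(\E\log\lambda_n)\leq\E\tr H\leq R\,\frac{|\partial K|}{|K|}\leq\frac{nR}r .
\]
Inserting this into \eqref{eq:moments} gives the last estimate of the corollary.

\end{document}
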